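# On Symplectic Frames without a Prepotential in N=2 Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the duality frames of N=2 supergravity in which no prepotential exists. Locally they involve one essentially arbitrary constraint on the $X^\Lambda$. On a complete special manifold the constraint must be a real quadric of signature $(2,r)$, so that the frame is of heterotic type and has a Peccei–Quinn symmetry. On a quasi-projective special manifold, in particular on a Calabi–Yau moduli space, such frames occur only for locally symmetric geometries, where we list them all. For every non-symmetric quasi-projective geometry the Yukawa cubic is generically nonsingular.

## 1 Introduction

The couplings of $n$ vector multiplets to N=2 supergravity are encoded in a holomorphic symplectic section $(X^\Lambda,F_\Lambda)$, $\Lambda=0,\dots,n$. Ceresole, D'Auria, Ferrara and Van Proeyen [1] found that there are symplectic frames in which $F_\Lambda$ is not the gradient of a prepotential. Their principal example is the frame of the heterotic string in which target space duality is manifest,
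$$
\eta_{\Lambda\Sigma}X^\Lambda X^\Sigma=0,\qquad F_\Lambda=S\,\eta_{\Lambda\Sigma}X^\Sigma . \tag{1.1}
$$
This frame persists in string perturbation theory [2]. Frames of this kind are also used for partial supersymmetry breaking [3] and in orientifold compactifications [4], and theories with an assumed Peccei–Quinn symmetry were analysed in [5].

In the opposite direction, Craps, Roose, Troost and Van Proeyen [6] showed that locally one can always rotate to some frame with a prepotential. For Calabi–Yau periods this goes back to Bryant and Griffiths [7]. These results do not say which geometries possess a frame without a prepotential, nor what those frames are.

Here we answer both questions, at three levels.

**(A)** *Locally, every section without a prepotential has the form $Q(X)=0$, $F_\Lambda=S\,\partial_\Lambda Q+\partial_\Lambda f$. Every germ of a smooth conical hypersurface $Q=0$ with $\bar X^\Lambda\partial_\Lambda Q\neq0$ occurs.*

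**(B)** *On a complete special manifold, a frame has no prepotential if and only if it has a continuous Peccei–Quinn symmetry. One can then take $Q=\frac12\eta_{\Lambda\Sigma}X^\Lambda X^\Sigma$, where $\eta$ is real and constant, with two positive and $r\le n-1$ negative eigenvalues.*

**(C)** *On a special manifold which is a quasi-projective variety, the following are equivalent:*

*(i) some frame has no prepotential;*

*(ii) the Yukawa cubic is singular at every point;*

*(iii) the manifold is locally symmetric and is not the $t^3$ model.*

Statement (A) is elementary. It applies the standard description of a Lagrangian submanifold by a constrained generating function. The main results are (B) and (C). In (C) the monodromy need not be integral or Zariski dense, and the metric need not be complete.

Several earlier works bear on (C). Landsberg and Manivel [8] proved that a Legendrian variety with singular cubic is covered by lines. Friedman and Laza [9] obtained Hermitian symmetry from the hypothesis that the period image is semi-algebraic. Cecotti [10] showed that a special geometry obeying the structure theorem of Hodge theory is either locally symmetric or has no local Killing vector. Neither hypothesis is available to us at the outset, since $Q$ and $f$ in (A) are arbitrary. For integral monodromy, the step in section 5.2 follows from the Ax–Schanuel theorem of Bakker and Tsimerman [11], which was recently applied to totally geodesic loci of Calabi–Yau moduli spaces [12]. To allow real monodromy we adapt instead the differential method of Blázquez-Sanz, Casale, Freitag and Nagloo [13].

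Chapter 2 fixes the notation. In chapter 3 we derive (A), together with the positivity conditions and the gauge couplings. Chapter 4 proves (B) and lists the frames for the symmetric spaces. Chapter 5 proves (C) and applies it to integral frames and to Calabi–Yau threefolds.

## 2 Resumé of local special geometry

### 2.1 Basics

Let $V=\mathbb R^{2n+2}$, $n\geq1$. For vectors $a=(X,F)$ and $a'=(X',F')$ in $V_{\mathbb C}$ we put
$$
\langle a,a'\rangle=X\cdot F'-F\cdot X',\qquad h(a,a')=i\langle a,\bar a'\rangle,\qquad h(a,a)=2\,{\rm Im}(\bar X\cdot F). \tag{2.1}
$$
The sign of $h$ is chosen so that the dilaton lives in the upper half-plane.

Let $M$ be a connected complex manifold of dimension $n$, with universal cover $\tilde M$. A special geometry on $M$ [14,6] is a holomorphic immersion $[\Omega]:\tilde M\to\mathbb P(V_{\mathbb C})$, equivariant under a monodromy group $\Gamma\subset Sp(2n+2,\mathbb R)$. It is required that
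$$
W_z={\rm span}(\Omega,\partial_i\Omega) \tag{2.2}
$$
be Lagrangian, and that
$$
e^{-K}=h(\Omega,\Omega)>0,\qquad g_{i\bar\jmath}=\partial_i\partial_{\bar\jmath}K=-e^K h(\mathcal D_i\Omega,\mathcal D_j\Omega)>0 . \tag{2.3}
$$
The vectors $\mathcal D_i\Omega=(\partial_i+\partial_iK)\Omega$ span the $h$-orthogonal complement of $\Omega$ in $W_z$. Positivity of the metric therefore means that $h$ has signature $(1,n)$ on $W_z$. In particular $V_{\mathbb C}=W_z\oplus\bar W_z$. The multiples of $\Omega$ sweep out a cone $\mathcal C$ with tangent spaces $W_z$.

The gauge couplings and the Yukawa couplings are defined by
$$
F=\mathcal N X,\qquad \mathcal D_iF=\bar{\mathcal N}\,\mathcal D_iX,\qquad C_{ijk}=\langle\partial_i\Omega,\partial_j\partial_k\Omega\rangle . \tag{2.4}
$$
The first two equations determine $\mathcal N$, because $\bar X$ and the $\mathcal D_iX$ form a basis [6]. The Yukawa cubic is *singular* at a point if $C_{ijk}v^jv^k=0$ for some $v\neq0$. This is the vanishing of a discriminant, so it happens either everywhere or at most on a hypersurface.

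### 2.2 Frames and symmetries

A symplectic frame singles out the real Lagrangian subspace $L=\{X=0\}$. A prepotential exists near $z$ exactly when the $X^\Lambda$ are coordinates on $\mathcal C$, that is when
$$
\det(X^\Lambda,\partial_iX^\Lambda)\neq0,\qquad\text{equivalently}\qquad W_z\cap L_{\mathbb C}=0 . \tag{2.5}
$$
We say that the frame *has no prepotential* if this determinant vanishes identically. Otherwise a prepotential exists locally outside a hypersurface.

The algebra of continuous duality symmetries is
$$
\mathfrak g=\{N\in\mathfrak{sp}(V):\ N\Omega\in W_z\ \text{for all } z\}=\{N\in\mathfrak{sp}(V):\ \langle\Omega,N\Omega\rangle\equiv0\}. \tag{2.6}
$$
To see that the two descriptions agree, differentiate the second and use that $W_z$ is Lagrangian.

A *Peccei–Quinn symmetry* of the frame is a nonzero $N\in\mathfrak g$ with image in $L$. Equivalently,
$$
N=\begin{pmatrix}0&0\\ \eta&0\end{pmatrix},\qquad \eta_{\Lambda\Sigma}X^\Lambda X^\Sigma\equiv0, \tag{2.7}
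$$
with $\eta\neq0$ real and symmetric. An element $N\ne0$ of $\mathfrak g$ takes this form in some frame if and only if its image is isotropic, that is $N^2=0$.

A frame with a Peccei–Quinn symmetry has no prepotential. Indeed $N\Omega$ lies in $W_z\cap L_{\mathbb C}$. It cannot vanish identically, since $N$ would then annihilate both $W_z$ and $\bar W_z$.

## 3 Sections without a prepotential

### 3.1 The general solution

Suppose that the frame has no prepotential. The form $h$ vanishes on $L_{\mathbb C}$, and in signature $(1,n)$ a totally null subspace has dimension at most one. Hence $W_z\cap L_{\mathbb C}$ is a line at every point, and $X$ has constant rank $n$ on $\mathcal C$ (compare [6]).

Locally the image of $X$ is therefore a smooth conical hypersurface $Y=\{Q=0\}$. We take $Q$ homogeneous of degree two, with $p_\Lambda\equiv\partial_\Lambda Q\neq0$.

From $\langle\Omega,d\Omega\rangle=0$ we get
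$$
F\cdot dX=df,\qquad f=\tfrac12X\cdot F . \tag{3.1}
$$
Thus $f$ is constant on the fibres of $X$ and descends to $Y$. Extend it to a function of the $X^\Lambda$, homogeneous of degree two. Then $F-\partial f$ annihilates the tangent space of $Y$, so that
$$
Q(X)=0,\qquad F_\Lambda=S\,\partial_\Lambda Q+\partial_\Lambda f . \tag{3.2}
$$
The coefficient $S$ has degree zero. Together with $n-1$ coordinates $y^a$ on the projectivization of $Y$ it gives coordinates on $M$. We call it the dilaton.

Since $\partial_S^2\Omega=0$ in these coordinates, we have
$$
C_{iSS}=0 . \tag{3.3}
$$
So the absence of a prepotential in one frame makes the Yukawa cubic singular everywhere.

Conversely, for any $Q$ and $f$ the cone (3.2) has the Lagrangian tangent spaces
$$
W=\{(\xi,\ \tau\xi+\sigma p):\ p\cdot\xi=0,\ \sigma\in\mathbb C\},\qquad \tau=S\,Q''+f'' , \tag{3.4}
$$
where $Q''$ and $f''$ are the Hessians. By homogeneity $Q''X=p$ and $\tau X=F$.

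### 3.2 Positivity and gauge couplings

Define
$$
\rho=p\cdot\bar X,\qquad E=\{\xi:\ p\cdot\xi=\bar p\cdot\xi=0\}. \tag{3.5}
$$
The vector $w=(0,p)\in W$ is null, and $h(w,\Omega)=-i\rho$. In signature $(1,n)$ a nonzero null vector is never orthogonal to a positive one, so (2.3) requires $\rho\neq0$. Then $E$ is the complexification of a real space $E_{\mathbb R}$ of dimension $n-1$, and
$$
\mathbb C^{n+1}=\mathbb CX\oplus E\oplus\mathbb C\bar X . \tag{3.6}
$$

The plane spanned by $w$ and $\Omega$ has signature $(1,1)$. Thus $W$ has signature $(1,n)$ exactly when $h$ is negative definite on $w^\perp/\mathbb Cw$, the complement being taken in $W$. This quotient is identified with $E$ through $\xi$. For $\xi=\alpha+i\beta$ with $\alpha,\beta\in E_{\mathbb R}$ the norm is $2\,{\rm Im}[\tau(\alpha,\alpha)+\tau(\beta,\beta)]$. Hence (2.3) is equivalent to $\rho\neq0$ together with
$$
\tfrac12e^{-K}={\rm Im}(\rho S+\bar X\cdot\partial f)>0, \tag{3.7}
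$$
$$
{\rm Im}\,[\,S\,Q''(\alpha,\alpha)+f''(\alpha,\alpha)\,]<0\qquad\text{for all } \alpha\in E_{\mathbb R},\ \alpha\neq0 . \tag{3.8}
$$

Locally these conditions put no further restriction on $Q$. Given a point $X_*$ with $\rho\neq0$, use (3.6) to choose a real symmetric form $P$ which is positive on $E_{\mathbb R}$ and negative on the span of ${\rm Re}\,X_*$ and ${\rm Im}\,X_*$. Then $f=-\frac i2P(X,X)$ satisfies (3.7) and (3.8) near $X=X_*$, $S=0$. This proves (A).

The gauge couplings can be written in closed form. With $m=(\bar\tau-\tau)\bar X$,
$$
\bar{\mathcal N}_{\Lambda\Sigma}=\tau_{\Lambda\Sigma}+\frac{p_\Lambda m_\Sigma+m_\Lambda p_\Sigma}{\rho}-\frac{m\cdot\bar X}{\rho^2}\,p_\Lambda p_\Sigma . \tag{3.9}
$$
To check this, note first that it gives $\bar{\mathcal N}\bar X=\tau\bar X+m=\bar F$. Next, a vector (3.4) is orthogonal to $\Omega$ when $\sigma=m\cdot\xi/\rho$, and its lower component is then $\bar{\mathcal N}\xi$. These are the two conditions in (2.4).

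For the section (1.1), formula (3.9) reduces to the result of [1],
$$
\mathcal N_{\Lambda\Sigma}=\bar S\eta_{\Lambda\Sigma}+(S-\bar S)(\Phi_\Lambda\bar\Phi_\Sigma+\bar\Phi_\Lambda\Phi_\Sigma),\qquad \Phi=\eta X/\sqrt\rho . \tag{3.10}
$$

## 4 Peccei–Quinn symmetry and heterotic frames

### 4.1 The weak coupling region

For fixed $X\in Y$, let $\mathcal R_X$ be the set of values of $S$ obeying (3.7) and (3.8). Suppose that $\mathcal R_X$ contains a half-plane for every $X$ in an open subset of $Y$. Physically, the kinetic terms then stay positive at weak coupling for all values of the axion. We show that this alone forces $Y$ to lie on a real quadric.

By (3.7) the half-plane has the form ${\rm Im}(\rho S)>c$. Fix $\alpha\in E_{\mathbb R}$ and put $\kappa=Q''(\alpha,\alpha)/\rho$. By (3.8) the quantity
$$
{\rm Im}(\kappa\rho S)={\rm Re}\,\kappa\ {\rm Im}(\rho S)+{\rm Im}\,\kappa\ {\rm Re}(\rho S)
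$$
is bounded above on that half-plane. This requires ${\rm Im}\,\kappa=0$ and ${\rm Re}\,\kappa\le0$. Therefore
$$
\rho^{-1}Q''\ \text{ is real and negative semidefinite on } E_{\mathbb R}. \tag{4.1}
$$

We now turn (4.1) into a differential equation. Let $X(y)$ parametrize the rays of $Y$. The vectors
$$
\xi_a=\partial_aX-\frac{\bar p\cdot\partial_aX}{\bar\rho}\,X
$$
lie in $E$. Differentiating $\partial_{\bar b}\log\rho=p\cdot\overline{\partial_bX}/\rho$ gives
$$
\partial_a\partial_{\bar b}\log\rho=\frac{\partial_ap\cdot\bar\xi_b}{\rho}=\frac{Q''(\xi_a,\bar\xi_b)}{\rho}. \tag{4.2}
$$
The last step uses $\partial_ap=Q''\partial_aX$, $Q''X=p$ and $p\cdot\bar\xi_b=0$. By (4.1) this matrix is Hermitian and negative semidefinite. Hermiticity reads
$$
\partial_a\partial_{\bar b}\log\rho=\partial_a\partial_{\bar b}\log\bar\rho . \tag{4.3}
$$
Neither side changes if $p$ is multiplied by a nonvanishing holomorphic function.

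To solve (4.3), fix $X_*\in Y$ and a real basis $e_a$ of $E_{\mathbb R}$ at that point. By (3.6) we can use linear coordinates
$$
X=x^+X_*+y^ae_a+x^-\bar X_* , \tag{4.4}
$$
in which complex conjugation is $(x^+,y,x^-)\mapsto(\overline{x^-},\bar y,\overline{x^+})$. The tangent space of $Y$ at $X_*$ is $x^-=0$. Near $X_*$, after rescaling $X$ and $p$, we therefore have
$$
X=(1,\ y^a,\ u(y)),\qquad p=(y^au_a-u,\ -u_a,\ 1),\qquad u=O(y^2), \tag{4.5}
$$
where subscripts on $u$ denote derivatives. Since $\bar X=(\bar u,\bar y^a,1)$,
$$
\rho=1-\bar y^au_a+\bar u\,(y^au_a-u). \tag{4.6}
$$
To first order in $\bar y$, and to all orders in $y$, this gives
$$
\log\rho=-\bar y^b\,u_b(y)+O(\bar y^2),\qquad \log\bar\rho=-y^a\bar y^b\,\overline{u_{ab}(0)}+O(\bar y^2). \tag{4.7}
$$
Equation (4.3) is an identity of convergent power series in $y$ and $\bar y$. Its terms independent of $\bar y$ say that
$$
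u_{ab}(y)=\overline{u_{ab}(0)} . \tag{4.8}
$$
Hence $u=\frac12b_{ab}y^ay^b$ with $b$ real and constant. At $y=0$ the matrix (4.2) equals $-b$, so $b\geq0$.

It follows that $Y$ is given near $X_*$ by
$$
\eta(X,X)\equiv2x^+x^--b_{ab}y^ay^b=0 . \tag{4.9}
$$
On real vectors this form equals $2|x^+|^2-b_{ab}y^ay^b$. It is thus real, with two positive and $r={\rm rank}\,b$ negative eigenvalues, and $\eta(X_*,\bar X_*)=1$. We may take $Q=\frac12\eta(X,X)$, and (3.2) becomes
$$
\eta(X,X)=0,\qquad \eta(X,\bar X)>0,\qquad F_\Lambda=S\,\eta_{\Lambda\Sigma}X^\Sigma+\partial_\Lambda f . \tag{4.10}
$$
This is the perturbative heterotic section of [1,2], except that $\eta$ may have a kernel. By (2.7) it has a Peccei–Quinn symmetry, which acts as $S\to S+c$, $\mathcal N\to\mathcal N+c\,\eta$.

The matrix $\eta$ is unique up to a real factor. For $r\geq1$ this holds because (4.9) is irreducible. For $r=0$ the hypersurface is $x^-=0$, and a real quadratic form divisible by $x^-$ is also divisible by $x^+$.

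### 4.2 Complete manifolds

Let $M$ be complete, and suppose the frame has no prepotential. We verify the hypothesis of section 4.1 at every point.

Let $\Sigma$ be a connected component of a fibre of $[X]:\tilde M\to\mathbb P^n$. This map has constant rank $n-1$, so $\Sigma$ is a closed smooth curve in $\tilde M$ and its induced metric is complete. Normalize $\Omega$ on $\Sigma$ so that $X$ is constant.

By the constant rank theorem, the germs of $Y$ and of $f|_Y$ at $X$ are locally constant along $\Sigma$, hence constant. So (3.2) holds along all of $\Sigma$ with the same $Q$ and $f$, and $S$ is a locally biholomorphic map from $\Sigma$ to $\mathcal R_X$.

By (3.7), the metric on $\Sigma$ is the pull-back under $S$ of the Poincaré metric of the half-plane defined by (3.7). A local isometry from a complete manifold to a connected manifold is surjective. Thus $\mathcal R_X$ is that entire half-plane.

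Section 4.1 now applies near every point. The identity $\eta(X,X)=0$ extends to $\tilde M$ by analytic continuation, and by uniqueness the same $\eta$ serves everywhere. With the converse from section 2.2, this proves (B). In invariant terms:

*On a complete special manifold, the frames without a prepotential are exactly those whose Lagrangian $L$ contains the image of a nonzero $N\in\mathfrak g$. This $N$ is determined by $L$ up to scale, and satisfies $N^2=0$ and ${\rm rank}\,N=r+2$.*

Completeness does not imply that $M$ is symmetric. The homogeneous spaces $L(q,P)$ of [15], $q\geq-1$, have cubic prepotentials which are linear in one variable. The shift of that variable is generated by an $N$ with $N^2=0$ and $r=q+2$, and most of these spaces are not symmetric.

### 4.3 The symmetric spaces

A locally symmetric special manifold is locally isomorphic, together with its section, to one of the complete models classified in [16]. It remains to solve $N^2=0$ for each of them.

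For minimal coupling, $W$ is constant and $\mathfrak g=\mathfrak u(1,n)$. The image of $N$ in $W$ is totally null, hence a line. So $N$ acts on $W$ as $\pm i\,h(\,\cdot\,,w)\,w$ with $w$ null.

For $\frac{SU(1,1)}{U(1)}\times\frac{SO(2,n-1)}{SO(2)\times SO(n-1)}$ we have $V=\mathbb R^2\otimes\mathbb R^{2,n-1}$ and $N=a\otimes1+1\otimes b$, with $a$ and $b$ nilpotent. Then
$$
N^2=2a\otimes b+1\otimes b^2 , \tag{4.11}
$$
so either $b=0$, or $a=0$ and $b^2=0$. In the second case the image of $b$ is isotropic and of even dimension. It is therefore an isotropic plane $\Pi$, which requires $n\geq3$, and each such plane occurs.

For the $t^3$ model, $V$ is the spin $\frac32$ representation of $\mathfrak{sl}(2,\mathbb R)$. Every nonzero nilpotent has $N^3\neq0$, so there is no solution.

The four magic models have $n=3\nu+3$, with $\nu=1,2,4,8$. The restricted roots are $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$, the latter with multiplicity one. The restricted weights of $V$ are $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ with multiplicity one and $\pm\epsilon_i$ with multiplicity $\nu$. Complete $N$ to an $\mathfrak{sl}(2,\mathbb R)$ triple, and conjugate the neutral element to $(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1\geq\lambda_2\geq\lambda_3\geq0$. The condition $N^2=0$ means that its eigenvalues on $V$ are $0$ and $\pm1$, which forces $(1,0,0)$. So $N$ lies in the root space of $2\epsilon_1$ and has rank $4+\nu$.

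The complete list of frames without a prepotential is therefore the following.

| Symmetry group | $n$ | $L$ contains | $r$ |
|---|---|---|---|
| $SU(1,n)$, minimal coupling | $\geq1$ | ${\rm Re}\,w$ and ${\rm Im}\,w$, with $w\in W$ null | $0$ |
| $SU(1,1)\times SO(2,n-1)$ | $\geq2$ | $\ell\otimes\mathbb R^{2,n-1}$, with $\ell\subset\mathbb R^2$ a line | $n-1$ |
| $SU(1,1)\times SO(2,n-1)$ | $\geq3$ | $\mathbb R^2\otimes\Pi$, with $\Pi$ an isotropic plane | $2$ |
| $Sp(6,\mathbb R)$, $SU(3,3)$, $SO^*(12)$, $E_{7(-25)}$ | $6,9,15,27$ | the image of a long root vector | $3,4,6,10$ |

The two examples of [1] are the first row with $n=1$ and the second row.

## 5 On monodromies of algebraic moduli spaces

We now take $M$ to be a smooth quasi-projective variety. Its metric is in general incomplete, for instance at conifold points, so section 4.2 does not apply.

In (C), the implication (i)$\Rightarrow$(ii) is (3.3). The implication (iii)$\Rightarrow$(i) follows from the table, since the absence of a prepotential depends only on a germ of the section. The $t^3$ model has $n=1$ and $C_{111}\neq0$, so it does not satisfy (ii). It remains to show that (ii) implies local symmetry.

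### 5.1 Singular Yukawa cubics

We first rederive the result of [8] in the form that we need. Work locally in a frame with a prepotential $F$. By (ii), the singular directions form an analytic subset of $\mathbb P(TM)$ which projects onto $M$. It therefore has a holomorphic section over some open set. Lifting this section to the cone gives a holomorphic vector field $v(X)$, not proportional to $X$, such that the case $k=3$ of
$$
F^{(k)}(e,v,\dots,v)=0\qquad\text{for all } e \tag{5.1}
$$
holds. Here $F^{(k)}$ is the tensor of $k$-th derivatives.

If (5.1) holds for some $k$, differentiate $F^{(k)}(v,\dots,v)=0$ along $e$:
$$
F^{(k+1)}(e,v,\dots,v)=-k\,F^{(k)}(\partial_ev,v,\dots,v)=0 . \tag{5.2}
$$
So (5.1) holds for all $k\geq3$. Taylor's formula then gives, for small $t$,
$$
\Omega\big(X+t\,v(X)\big)=\Omega(X)+t\,w(X),\qquad w=(v^\Lambda,\ F_{\Lambda\Sigma}v^\Sigma). \tag{5.3}
$$
Differentiating with respect to $X$, we see that along this line $W$ is spanned by the vectors $\partial_\Lambda\Omega+t\,\partial_\Lambda w$.

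Consider the period map
$$
\phi(z)=(\mathbb C\Omega\subset W_z), \tag{5.4}
$$
which immerses $\tilde M$ in the projective variety of such flags. We have shown that through every point of an open set there passes a holomorphic disc $\Delta$ such that $\phi(\Delta)$ lies on an algebraic curve.

### 5.2 The monodromy of a line

The flags (5.4) define a polarized real variation of Hodge structure, in which $H^{3,0}$ is spanned by $\Omega$ and $H^{2,1}$ by the $\mathcal D_i\Omega$. At each point $\mathfrak{sp}(V_{\mathbb C})$ decomposes into Hodge types $(k,-k)$, and the stabilizer of $\phi(z)$ is the part with $k\geq0$. For a tangent vector $v$ one has
$$
d\phi(v)=\theta(v)\cdot\phi(z),\qquad \theta(v)\Omega=v^i\mathcal D_i\Omega , \tag{5.5}
$$
with a unique $\theta(v)$ of type $(-1,1)$.

For an irreducible subvariety $B\subset M$, take the Zariski closure of the monodromy group of its smooth locus. Let $\mathfrak h(B)$ be the derived algebra of the complex Lie algebra of this closure. We use three known facts, none of which needs an integral structure.

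1. The flat bundle over $M$ has an algebraic structure in which the connection and the Hodge flag are algebraic [17,18].

2. The algebra $\mathfrak h(B)$ is semisimple. At every smooth point $z$ of $B$, each of its ideals is the sum of its Hodge components, and $\theta(T_zB)\subset\mathfrak h(B)$.

3. A dominant morphism of smooth irreducible varieties is a topological fibre bundle over a Zariski open subset of the target [19]. The induced map of fundamental groups has image of finite index.

Fact 2 is a standard consequence of two theorems [17,20]: the monodromy is completely reducible, and the Hodge components of a flat tensor are flat. We recall why. On a finite cover the Zariski closure $H$ of the monodromy is connected and reductive, so it is the stabilizer of its invariant tensors. The space of these tensors is preserved by the circle that defines the Hodge decomposition, and it is annihilated by $\theta(v)$. Thus the circle normalizes $H$, and $\theta(v)\in{\rm Lie}\,H$. Being connected, the circle preserves each simple factor and acts trivially on the centre. Hence $\theta(v)$, which has type $(-1,1)$, lies in the derived algebra.

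Now let $\Delta$ be one of the discs of section 5.1, let $A$ be the algebraic curve containing $\phi(\Delta)$, and let $B$ be the Zariski closure of the image of $\Delta$ in $M$. We claim that at a general point $z$ of $\Delta$
$$
\dim B=\dim\ \mathfrak h(B)\cdot\phi(z). \tag{5.6}
$$
The inequality $\leq$ follows from fact 2. For the opposite one we use the method of [13].

Let $\mathcal P$ be the bundle of complex symplectic frames, that is the quotient of $\tilde M\times Sp(V_{\mathbb C})$ by $\pi_1(M)$. Write its points as $(z,\gamma)$. By fact 1, $\mathcal P$ is an algebraic variety on which
$$
\omega=\gamma^{-1}d\gamma,\qquad \Psi=\gamma^{-1}\phi(z) \tag{5.7}
$$
are algebraic. Let $Z$ be the Zariski closure in $\mathcal P$ of the image of $\Delta\times\{1\}$. It is irreducible, it dominates $B$, and $\Psi(Z)\subset A$.

Let $Z^\circ$ be the dense Zariski open subset of $Z$ where $Z$ is smooth, $\omega|_Z$ has maximal rank, and the projection lands in the smooth locus of $B$. After passing to a smaller disc, $\Delta\times\{1\}$ lies in $Z^\circ$ and $\phi(\Delta)$ lies in the smooth locus of $A$.

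Near a point of $\Delta\times\{1\}$ the function $\gamma$ has constant rank on $Z^\circ$. Its image is thus a submanifold through the identity, whose tangent space there we call $\mathfrak k$. We have
$$
\omega(T_qZ)=\mathfrak k \tag{5.8}
$$
for all nearby points $q$ of $\Delta\times\{1\}$. This is a Zariski closed condition on $Z^\circ$, so it holds on all of $Z^\circ$.

It follows that the left-invariant vector fields defined by $\mathfrak k$ are tangent to the image of $\gamma$, so $\mathfrak k$ is a Lie algebra. By (5.8), the continuation of $\gamma$ along any path in $Z^\circ$ stays in the connected Lie group with algebra $\mathfrak k$. By fact 3, this group then contains a subgroup of finite index of the monodromy of $B$. A linear Lie algebra and its algebraic hull have the same derived algebra [21], and therefore
$$
\mathfrak h(B)\subset[\mathfrak k,\mathfrak k]\subset\mathfrak k . \tag{5.9}
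$$

Finally, let $a\in\mathfrak k$. By (5.8) there is a tangent vector $(v,a)$ to $Z$ at $(z,1)$, with $v\in T_zB$. Since $\Psi(Z)\subset A$,
$$
d\Psi(v,a)=d\phi(v)-a\cdot\phi(z)\ \in\ d\phi(T_z\Delta). \tag{5.10}
$$
Thus $a\cdot\phi(z)\in d\phi(T_zB)$. Together with (5.9) this proves (5.6).

### 5.3 From lines to symmetric spaces

The subvarieties $B$ just constructed have positive dimension and cover an open subset of $M$. Their closures in a projective compactification of $M$ are points of its Hilbert scheme, which has countably many components. An open set cannot be covered by countably many proper subvarieties. Hence there is an irreducible family, with parameter variety $T$, which dominates $M$ and in which such subvarieties $B$ are Zariski dense.

Shrink $T$ so that it is smooth and all members are reduced and irreducible. Let $\mathcal U\to T$ be the family of their smooth loci in $M$. By fact 3 we may assume that it is a fibre bundle.

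The fundamental group of a fibre maps onto a normal subgroup of $\pi_1(\mathcal U)$, and the image of $\pi_1(\mathcal U)$ has finite index in $\pi_1(M)$. So the algebras $\mathfrak h({\rm fibre})$ all coincide, after parallel transport, with one ideal $\mathfrak h_1$ of $\mathfrak h(M)$. We write
$$
\mathfrak h(M)=\mathfrak h_1\oplus\mathfrak h_2 , \tag{5.11}
$$
where both ideals are stable under complex conjugation.

The Hodge numbers of $\mathfrak h_1$ are constant, so $d=\dim\mathfrak h_1\cdot\phi(z)$ does not depend on $z$. By (5.6), applied to one fibre of the form $B$, the number $d$ is the dimension of the fibres, and $d\geq1$. By fact 2, $d\phi$ maps the tangent space of any fibre into $\mathfrak h_1\cdot\phi(z)$, and so onto it. Since the fibres fill an open set, on that set
$$
\mathfrak h_1\cdot\phi(z)\subset d\phi(T_zM). \tag{5.12}
$$

By fact 2 for $M$ itself, the image of $\phi$ lies in one orbit of the group generated by $\mathfrak h(M)$. Each $\mathfrak h_i$ is the sum of its Hodge components, so the stabilizer of $\phi(z)$ splits according to (5.11). The orbit is thus locally the product of an $\mathfrak h_1$-orbit and an $\mathfrak h_2$-orbit. By (5.12), $M$ is locally a product $M_1\times M_2$, where $M_1$ is open in the first orbit and $\theta(TM_i)\subset\mathfrak h_i$.

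Suppose first that $M_2$ is a point. The real symplectic map which acts on $H^{k,l}$ at $z$ as $i^{k-l}$ normalizes $\mathfrak h_1$ and fixes $\phi(z)$. It therefore preserves the orbit and induces a local isometry of $M$. It acts as $-1$ on $T_zM={\rm Hom}(H^{3,0},H^{2,1})$. Hence $M$ is locally symmetric.

Suppose next that $\dim M_2>0$. Let $\theta_i=\theta(v_i)$, with $v_i$ tangent to $M_i$. The element $\bar\theta_2$ commutes with $\theta_1$, and it annihilates $\Omega$ because it has type $(1,-1)$. So
$$
h(\theta_1\Omega,\theta_2\Omega)=-h(\bar\theta_2\theta_1\Omega,\Omega)=-h(\theta_1\bar\theta_2\Omega,\Omega)=0 . \tag{5.13}
$$
The Kähler metric has no mixed components and is therefore a product metric. By the theorem of Ferrara and Van Proeyen [22], a special manifold which is locally a nontrivial product is locally $\frac{SU(1,1)}{U(1)}\times\frac{SO(2,n-1)}{SO(2)\times SO(n-1)}$.

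In both cases the curvature is parallel on an open set, and by analyticity everywhere. This completes the proof of (C).

### 5.4 Integral frames and Calabi–Yau threefolds

When charges are quantized, $\Gamma\subset Sp(2n+2,\mathbb Z)$ and the physical frames are the integral ones. For these the criterion can be stated in terms of the monodromy:

*An integral frame has no prepotential if and only if $M$ is locally symmetric and $\Gamma$ contains, in that frame, a matrix $\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}$ with $\eta\neq0$.*

By (C) we may assume that $M$ is locally symmetric. The models of section 4.3 have rational prepotentials, so the Zariski closure of $\mathcal C$ has dimension $n+1$. It is preserved by $\Gamma$, so the real Lie algebra of the Zariski closure of $\Gamma$ lies in $\mathfrak g$. A monodromy of the stated form therefore gives a Peccei–Quinn symmetry, and the frame has no prepotential.

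For the converse, $\theta(T_zM)$ and its conjugate generate $[\mathfrak g,\mathfrak g]_{\mathbb C}$. This algebra thus equals $\mathfrak h(M)$ and is defined over $\mathbb Q$. The nilpotent $N$ attached to the frame lies in it and is determined up to scale by the rational subspace $L$, so it can be chosen integral. By Borel's theorem [23], the period map from a finite cover of $M$ to a torsion-free arithmetic quotient of the symmetric domain is algebraic. It is dominant, so by fact 3 the monodromy has finite index in that arithmetic group. Some power of $e^N$ then lies in $\Gamma$, as required.

A projective Calabi–Yau threefold with $h^{2,1}=n$ has unobstructed deformations. A slice of the Hilbert scheme gives a family over a smooth quasi-projective base of dimension $n$ whose Kodaira–Spencer map is an isomorphism, and this base is a special manifold [7,14]. So (C) gives:

*If the moduli space of a projective Calabi–Yau threefold is not locally symmetric, the Yukawa cubic of a general deformation is nonsingular. For every symplectic basis of $H_3$, the periods over the $A$-cycles are then local homogeneous coordinates outside a hypersurface.*

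Consider in particular an N=2 heterotic vacuum whose exact vector multiplet moduli space is quasi-projective, as it is when there is a Calabi–Yau dual, and is not locally symmetric. The quadratic constraint in (4.10) holds to all orders of perturbation theory [2]. By (C), in the exact theory it can neither survive nor be deformed into another relation among the $X^\Lambda$, and no such relation holds in any other duality frame.

## 6 Conclusions

The frames found in [1] turn out to be the general case once a global condition is imposed. Locally, the absence of a prepotential gives a dilaton and an essentially arbitrary constraint. Positivity of the metric on a weak coupling half-plane, which completeness guarantees, reduces that constraint to a real quadric of signature $(2,r)$. The axionic shift symmetry is thus a consequence of the absence of a prepotential.

On a quasi-projective moduli space only the symmetric geometries of section 4.3 remain. This includes every compact special manifold, since its Kähler form is the curvature of a positive line bundle. We have not decided whether the same conclusion holds for complete special manifolds of finite volume which are not assumed to be algebraic.
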